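# A short proof of Madsen's theorem on the equations of Rees algebras in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I\subset k[x_0,x_1]$ be an ideal of height two generated by forms of one degree. Madsen determined the minimal equations of its Rees algebra whose degree in $x_0,x_1$ is at least the second largest syzygy degree of $I$. We give a short, elementary proof of his theorem in full generality. In the relevant degrees, the ideal of equations agrees with a principal ideal $gP$ of a polynomial ring $P$. Generation and minimality then follow together from one quotient of $P$, which is again a polynomial ring. The same argument gives all bigraded Betti numbers above that syzygy degree.

## 1. The theorem and what is new

### Setting

Let $k$ be any field, $R=k[x_0,x_1]$ and $\mathfrak m=(x_0,x_1)$. Let $I$ be an ideal of height two, minimally generated by $n\ge 3$ forms $f_1,\dots,f_n$ of the same degree. Put
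$$S=R[T_1,\dots,T_n],\qquad \mathfrak n=(x_0,x_1,T_1,\dots,T_n),\qquad L=RT_1\oplus\dots\oplus RT_n,$$
with $\deg x_i=(1,0)$ and $\deg T_j=(0,1)$. We call the two degrees the $x$-degree and the $T$-degree. We write $[N]_t$ for the part of a module $N$ in $x$-degree $t$.

By Hilbert's syzygy theorem, the map $T_j\mapsto f_j$ gives an exact sequence
$$0\to Rg_1\oplus\dots\oplus Rg_{n-1}\to L\to I\to 0, \tag{1}$$
where $\deg g_i=(d_i,1)$ and $1\le d_1\le\dots\le d_{n-1}$. Let $E_m=L/(Rg_1+\dots+Rg_m)$. Its Rees algebra $\mathcal R(E_m)=S/K_m$ is its symmetric algebra modulo $R$-torsion. In particular, $K=K_{n-1}$ is the ideal of equations of the Rees algebra of $I$.

Fix $1\le m\le n-2$, and put $E=E_m$, $e=d_m$ and $s=n-m$. The dual $E^*\subset L^*$ is the kernel of a map of graded free $R$-modules. By the syzygy theorem it is free, and its rank is $s$. Choose any homogeneous basis $\xi_1,\dots,\xi_s$ of $E^*$. Each $\xi_i$ is a row of forms $\xi_i(T_1),\dots,\xi_i(T_n)$ of some degree $\sigma_i\ge0$. Order the basis so that
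$$\sigma_1\ge\dots\ge\sigma_r>0=\sigma_{r+1}=\dots=\sigma_s .$$

Let $w_1,\dots,w_s$ be the dual basis of $F=E^{**}$. Let $P=R[w_1,\dots,w_s]$, with $\deg w_i=(-\sigma_i,1)$. The canonical map $L\to E\to F$ induces a bigraded map of $R$-algebras
$$\pi:S\to P,\qquad T_j\mapsto\sum_{i=1}^s \xi_i(T_j)\,w_i .$$
Put
$$A=\pi(S),\qquad J=\pi(K_{m+1}),\qquad g=\pi(g_{m+1}).$$
We check below that $\ker\pi=K_m$. Thus $A=\mathcal R(E)$ and $J=K_{m+1}\mathcal R(E)\cong K_{m+1}/K_m$.

For $\alpha\in\mathbb N^r$, write $w^\alpha=w_1^{\alpha_1}\cdots w_r^{\alpha_r}$, $\alpha\cdot\sigma=\sum\alpha_i\sigma_i$ and $|\alpha|=\sum\alpha_i$.

**Theorem 1** (Madsen's main theorem [M, Theorem 3.9]). *The elements*
$$g\,w^\alpha,\qquad \alpha\in\mathbb N^r,\quad \alpha\cdot\sigma\le d_{m+1}-d_m,$$
*lie in $J$. They are exactly the elements of $x$-degree at least $d_m$ in a minimal bihomogeneous generating set of the ideal $J$ of $A$.*

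### Previous work

For $n=3$, Cox, Hoffman and Wang [CHW] treated the case $d_1=1$. Busé [B] and Cortadellas Benítez and D'Andrea [CD] treated $d_1=2$. The case $\sigma_2=0$, in $x$-degree at least $d_1-1$, is in [CD] and [KPU2]. For arbitrary $n$, Kustin, Polini and Ulrich [KPU1] treated $d_1=\dots=d_{n-2}=1$ using divisors on rational normal scrolls.

Madsen extended the scroll method to prove Theorem 1, and his is the only proof of the full statement that I know. Cortadellas Benítez, Cox and D'Andrea [CCD] later gave another construction of some of the generators for $n=3$. The proof of their Theorem 5.8 relies on Madsen's results.

### What is new

The embedding $A\subset P$ is Madsen's. So are the statements of Steps 1–3 below, which we prove from scratch. A description of a Rees ideal as the preimage of a principal ideal also appears in [CCD, §2].

Madsen works through an intermediate scroll ring $A\subset\mathcal R(M)\subset P$, where $M=[F]_{\ge0}$. He finds generators over $\mathcal R(M)$, proves that they are minimal, and then descends to $A$.

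The new idea is to skip this ring and reduce the whole $S$-module $gP$ modulo $\mathfrak n$. This module is not finitely generated, but the quotient can be read off at once, because $P/\mathfrak nP=k[w_1,\dots,w_r]$. The preliminary steps also become more elementary:

| Task | In [M] | Here |
|---|---|---|
| Identify $J$ | Saturation, integrality of $\mathcal R(M)$ over $A$, lying over, unmixedness (1.7, 2.9(b), 3.1) | Gauss's lemma |
| Compare $E$ and $F$ | Depth of $E$, Castelnuovo–Mumford regularity of $F/E$ (1.5, 2.6) | A dimension count |
| Compare $A$ and $P$ | Description of $\mathcal R(M)$ and induction inside it (2.5, 2.9(a)) | Induction on monomials |
| Prove generation and minimality | A normal form for the $\xi_i$, a monomial analysis over $\mathcal R(M)$, a minimality argument, a second analysis over $A$ (3.4, 3.7(a), 3.9) | $P/\mathfrak nP=k[w_1,\dots,w_r]$ |

Section 2 is the entire proof of Theorem 1. Beyond the syzygy theorem, which is needed to state the result, it uses only localization, Gauss's lemma and the graded Nakayama lemma.

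Section 3 recovers the results announced in the abstract of [M]. Section 4 gives a formula for the higher Betti numbers, which is not in [M] and which I have not found elsewhere in this generality.

## 2. Proof of Theorem 1

**Step 1: $\ker\pi=K_m$ and $J=A\cap gP$.**

Let $\mathfrak p\ne\mathfrak m$ be a prime of $R$. Then $I_{\mathfrak p}=R_{\mathfrak p}$, so (1) splits at $\mathfrak p$, and $g_1,\dots,g_{n-1}$ are part of a basis of $L_{\mathfrak p}$. Hence $E_{\mathfrak p}$ is free, and
$$E_{\mathfrak p}=F_{\mathfrak p},\qquad g\text{ is part of a basis of }F_{\mathfrak p}. \tag{2}$$

Let $Q$ be the fraction field of $R$. Taking $\mathfrak p=0$ gives
$$\operatorname{Sym}(E)\otimes_RQ=Q[w],\qquad \operatorname{Sym}(E_{m+1})\otimes_RQ=Q[w]/(g).$$
The torsion of an $R$-module $N$ is the kernel of $N\to N\otimes_RQ$. Therefore $K_m=\ker\pi$ and $K_{m+1}=\pi^{-1}(gQ[w])$.

Taking $\mathfrak p$ of height one in (2) shows that the coefficients of $g$ have no common factor in $R$. By Gauss's lemma, $gQ[w]\cap P=gP$. Thus $J=A\cap gP$.

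**Step 2: $[E]_t=[F]_t$ for $t\ge e-1$.**

By (1), $E$ is an extension of $I$ by a free module, so it is torsion-free. By (2), it therefore embeds in $F$, and $F/E$ is supported at $\mathfrak m$. So $[E]_t=[F]_t$ for large $t$.

Since $\dim_k[R]_u=u+1$ for all $u\ge-1$, for every $t\ge e-1$ we have
$$\dim_k[E]_t=n(t+1)-\sum_{i=1}^m(t-d_i+1),\qquad \dim_k[F]_t=\sum_{i=1}^s(t+\sigma_i+1).$$
The right-hand sides are polynomials in $t$ that agree for large $t$. Hence they are equal.

**Step 3: $[A]_t=[P]_t$ for $t\ge e-1$.**

Let $\mu\in P$ be a monomial of $x$-degree $t\ge e-1$. We show that $\mu\in A$ by induction on its number of $w$-factors. If there are none, then $\mu\in R$.

Otherwise $\mu=w_i\mu'$, where $\mu'$ has $x$-degree $t+\sigma_i\ge e-1$. By induction $\mu'\in A$, so $\mu'=\sum_\beta c_\beta\,\pi(T^\beta)$ with $c_\beta\in[R]_{t+\sigma_i}$. Each $c_\beta w_i$ lies in $[F]_t=[E]_t\subset A$. Hence $\mu\in A$.

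Together with Step 1, this gives
$$[J]_t=[gP]_t\qquad\text{for all }t\ge e-1. \tag{3}$$

**Step 4: reduction modulo $\mathfrak n$.**

Regard $J\subset gP$ as $S$-modules through $\pi$. For any bigraded $S$-module $N$,
$$[\mathfrak nN]_t=x_0[N]_{t-1}+x_1[N]_{t-1}+\sum_jT_j[N]_t .$$
So (3) implies
$$[J/\mathfrak nJ]_t=[gP/\mathfrak n\,gP]_t\qquad\text{for all }t\ge e. \tag{4}$$

Modulo $x_0,x_1$ we have $\pi(T_j)\equiv\sum_{i>r}\xi_i(T_j)w_i$. The rows $\xi_{r+1},\dots,\xi_s$ are constant and linearly independent, so these $n$ linear forms span $kw_{r+1}+\dots+kw_s$. Therefore
$$\mathfrak nP=(x_0,x_1,w_{r+1},\dots,w_s),\qquad P/\mathfrak nP=k[w_1,\dots,w_r]. \tag{5}$$

Multiplication by $g$ is an isomorphism $P\to gP$. Hence the elements $gw^\alpha$, for $\alpha\in\mathbb N^r$, give a $k$-basis of $gP/\mathfrak n\,gP$.

The $x$-degree of $gw^\alpha$ is $d_{m+1}-\alpha\cdot\sigma$. By (3) and (4), those with $\alpha\cdot\sigma\le d_{m+1}-e$ lie in $J$ and give a basis of $[J/\mathfrak nJ]_{\ge e}$. By the graded Nakayama lemma for the finitely generated module $J$, this is the assertion of the theorem. ∎

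## 3. The bidegrees, the algorithm, and plane curves

For each $\alpha$ in Theorem 1, let $h_\alpha\in S$ be a bihomogeneous lift of $gw^\alpha$, with $h_0=g_{m+1}$. Its bidegree is
$$(d_{m+1}-\alpha\cdot\sigma,\ |\alpha|+1).$$

**Corollary 2** (cf. [M, Corollaries 3.12 and 3.13]). *The $h_\alpha$, together with those $g_i$ for which $i\le m$ and $d_i=e$, form the part of $x$-degree at least $e$ of a minimal generating set of $K_{m+1}$. Moreover, $\sigma_1+\dots+\sigma_s=d_1+\dots+d_m$.*

For $m=n-2$, this lists the minimal generators of $K$ of $x$-degree at least $d_{n-2}$.

*Proof.* We use induction on $m$. The space $[K_m/\mathfrak nK_m]_{\ge e}$ is spanned by the listed $g_i$. For $m=1$, this holds because $K_1=(g_1)$, by Gauss's lemma as in Step 1. For $m>1$, it follows from the case $m-1$, in which every $h_\alpha$ with $\alpha\neq0$ has $x$-degree less than $d_m$.

Now consider the exact sequence
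$$K_m/\mathfrak nK_m\to K_{m+1}/\mathfrak nK_{m+1}\to J/\mathfrak nJ\to0 .$$
The listed $g_i$ are independent in the middle term. Indeed, by (1), the elements $g_1,\dots,g_{n-1}$ give a basis of the part of $K/\mathfrak nK$ of $T$-degree one. Theorem 1 now gives the first assertion. For the second, compare the constant terms of the two polynomials in Step 2. ∎

To compute the lifts, choose homogeneous generators $q^i_1,q^i_2,\dots$ of the $R$-module
$$\{q\in L:\ \xi_l(q)=0\text{ for all }l\ne i\},$$
and put $p^i_j=\xi_i(q^i_j)\in R$. Let $\epsilon_i$ denote the $i$th unit vector.

**Corollary 3** ([M, Corollary 3.17]). *The $h_\alpha$ can be computed recursively from $h_0=g_{m+1}$. If $\alpha_i>0$, one can write $h_{\alpha-\epsilon_i}=\sum_ja_jp^i_j$ bihomogeneously, with $a_j\in S$, and then take $h_\alpha=\sum_ja_jq^i_j$.*

*Proof.* We have $\pi(q^i_j)=p^i_jw_i$, and the $p^i_j$ generate the ideal $\{p\in R:pw_i\in E\}$. By Step 2, this ideal contains every form of degree at least $e-1+\sigma_i$. The $x$-degree of $h_{\alpha-\epsilon_i}$ is at least $e+\sigma_i$, so the $a_j$ exist. Finally,
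$$\pi\Big(\sum_j a_jq^i_j\Big)=w_i\,\pi(h_{\alpha-\epsilon_i})=gw^\alpha. \qquad ∎$$

For the next corollary, let $n=3$, $m=1$ and $U=k[T_1,T_2,T_3]$. For $\ell\ge0$, let $B_\ell\subset[P]_\ell$ consist of the monomials of $[R]_\ell$ together with lifts to $[F]_\ell$ of a basis of $[F/E]_\ell$.

Let $\Omega_c$ be the set of componentwise minimal $\alpha\in\mathbb N^r$ with $\alpha\cdot\sigma\ge c$. For $c\le0$ it is $\{0\}$. For $c>0$, since the $\sigma_i$ are nonincreasing, it consists of the $\alpha$ with $c\le\alpha\cdot\sigma<c+\sigma_i$, where $i$ is the last index with $\alpha_i>0$.

**Corollary 4** (cf. [M, Theorem 4.8]). *Let $t\ge d_1-1$ and $c=d_2-t$. The $U$-module $[K]_t$ is generated by $g_1[R]_{t-d_1}$ and lifts of the elements*
$$gw^\alpha b,\qquad \alpha\in\Omega_c,\quad b\in B_{\alpha\cdot\sigma-c}.$$

*Proof.* We have $K/(g_1)\cong J$, and $[J]_t=g[P]_{-c}$ by (3). Every monomial of $x$-degree $-c$ is divisible in $P$ by some $w^\alpha$ with $\alpha\in\Omega_c$. So
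$$[P]_{-c}=\sum_{\alpha\in\Omega_c}w^\alpha[P]_{\alpha\cdot\sigma-c}.$$
It remains to show that $B_\ell$ generates $[P]_\ell$ over $U$ for $\ell\ge0$. We use a standard local cohomology computation, of the kind in [KPU2, §2].

The $R$-module $P$ is free, and $P/A$ is $\mathfrak m$-power torsion by Step 3. Hence $P/A\cong H^1_{\mathfrak m}(A)$. Since $A=S/(g_1)$, we obtain an exact sequence
$$0\to P/A\to H^2_{\mathfrak m}(S)(-d_1,-1)\xrightarrow{\ g_1\ }H^2_{\mathfrak m}(S).$$
The module $H^2_{\mathfrak m}(S)=H^2_{\mathfrak m}(R)\otimes_kU$ vanishes in $x$-degrees $\ge-1$. Thus
$$[P/A]_\ell\cong[H^2_{\mathfrak m}(R)]_{\ell-d_1}\otimes_kU(-1).$$
This $U$-module is generated by its part of $T$-degree one, which is $[F/E]_\ell$. Since $[A]_\ell$ is generated by $[R]_\ell$, the claim follows. ∎

## 4. Higher syzygies

We return to arbitrary $n$ and $m$. Step 4 compares $\operatorname{Tor}_0^S(-,k)$ for $J$ and $gP$. The same comparison works in every homological degree, starting one $x$-degree higher.

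**Theorem 5.** *For all $t>d_m$, all $p\ge 0$ and all $j$,*
$$\dim_k\operatorname{Tor}^S_p(K_{m+1},k)_{(t,j)}=\binom{m+r}{p}\cdot\#\{\alpha\in\mathbb N^r:\ \alpha\cdot\sigma=d_{m+1}-t,\ \ |\alpha|=j-p-1\}.$$

For $m=n-2$, this gives every bigraded Betti number of $K$ in $x$-degree greater than $d_{n-2}$.

*Proof.* Compute $\operatorname{Tor}^S(N,k)$ by the Koszul complex of $N$ on $x_0,x_1,T_1,\dots,T_n$. Its part of $x$-degree $t$ involves only $[N]_t$, $[N]_{t-1}$ and $[N]_{t-2}$. By (3), the modules $J$ and $gP$ therefore have the same Tor in $x$-degrees $t>e$.

By Step 4, we can choose $s-r$ of the $T_j$ whose images in $P/\mathfrak mP$ form a basis of $kw_{r+1}+\dots+kw_s$. Together with $x_0,x_1$, they form a regular sequence on $P$ with quotient $k[w_1,\dots,w_r]$. By (5), the other $n-(s-r)=m+r$ variables $T_j$ act as zero on this quotient. Hence
$$\operatorname{Tor}^S_p(P,k)\cong k[w_1,\dots,w_r]\otimes_k\textstyle\bigwedge^pk^{m+r},$$
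where $k^{m+r}$ has bidegree $(0,1)$. Shifting by $\deg g=(d_{m+1},1)$ gives the stated formula with $J$ in place of $K_{m+1}$.

Finally, $\operatorname{Tor}^S(K_m,k)$ vanishes in $x$-degrees greater than $d_m$. For $m=1$ this holds because $K_1=(g_1)$. For $m>1$ it follows by induction from the theorem for $m-1$. The long exact sequence associated with $0\to K_m\to K_{m+1}\to J\to0$ completes the proof. ∎
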